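\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Af{{\mathbf A}}
\def\oo{{\mathfrak o}}
\def\sm{{\rm sm}}

\begin{document}

\title[Strong approximation and purity for quadric fibrations]
{Strong approximation for quadric fibrations: an exact criterion, arithmetic purity, and several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
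\maketitle

\section{Introduction}

Let $V$ be a smooth, geometrically integral variety over a number field $F$, and let $S$ be a finite set of places. The rational points of $V$ lie in the Brauer--Manin set $V(\A_F)^{\Br}$. When they are dense in the projection of this set to the ad\`eles off $S$, one says that $V$ satisfies {\it strong approximation with Brauer--Manin obstruction off $S$}. The Brauer group then decides which models of $V$ have $S$-integral points.

Let $X$ be the affine variety
\begin{equation}\label{basic}
q(x_1,\dots,x_n)=p(t),
\end{equation}
where $q$ is a nondegenerate quadratic form in $n\ge 3$ variables and $p\neq0$ is a polynomial, and let $\tilde X$ be a desingularization of $X$. Following work of Watson \cite{Wat}, Colliot-Th\'el\`ene and Xu \cite{CTX2} proved the above property for $\tilde X$ and for the smooth locus of $X$, provided that $q$ is isotropic at some place of $S$.

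Their theorem has been extended in two directions. Xu \cite{Xu} allowed definite forms. He treated $\tilde X$ when $S$ is the set of all archimedean places and $X$ is not compact at one of them. Colliot-Th\'el\`ene and Harari \cite{CTH} treated one-parameter families of homogeneous spaces. They need a place $v_0\in S$ at which the family has a rational section, almost all the specialized groups are isotropic, and all Brauer classes have constant evaluation. For an equation $\sum_{i=1}^3a_i(t)x_i^2=p(t)$, they assume that the conic $\sum a_ix_i^2=0$ has a point over $F_{v_0}(t)$, with a further condition on $pa_1a_2a_3$ unless $v_0$ is complex.

Wittenberg \cite[Question 2.11]{Wit} asked whether strong approximation survives the removal of a closed subset of codimension at least two. This is called arithmetic purity. For a single affine quadric which is isotropic at a place of $S$, it is known by work of Cao, Liang and Xu \cite{CLX}, Cao and Huang \cite{CH}, and Cao, Huang and Zhang \cite{CHZ}. These results do not reach \eqref{basic} when $q$ is anisotropic at all places of $S$, because each fibre then has only finitely many integral points.

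Here we determine exactly when strong approximation holds for \eqref{basic}, for every $S$ and with purity. Theorem \ref{mainA} contains the following statement.

\smallskip
{\it Assume that $p$ is not constant and that $\tilde X$ has adelic points. Let $Z\subset\tilde X$ be closed of codimension at least two, possibly empty. Then $\tilde X\setminus Z$ satisfies strong approximation with Brauer--Manin obstruction off $S$ if and only if $\prod_{v\in S}X(F_v)$ is not compact.}
\smallskip

The set $S$ need not contain any archimedean place. The same criterion holds for the smooth locus of $X$, apart from one explicit exceptional case, in which it fails. For instance, let $p\in\Z[t]$ be separable of odd degree, and let $g_1,g_2\in\Z[x,y,z,t]$ cut out a subset of codimension two in $x^2+y^2+z^2=p(t)$. Then this equation has an integral solution with $g_1,g_2$ coprime as soon as it has one in every $\Z_\ell$.

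Theorem \ref{mainB} deals with any number of parameters $t_1,\dots,t_m$, again with purity. It covers constant forms with no isotropy assumption. It also covers forms with polynomial coefficients which are isotropic at $v_0$ on a region going to infinity. For the diagonal equation of \cite{CTH} with pairwise coprime coefficients, it is enough that the conic has $F_{v_0}$-points for an unbounded set of $t$, and no condition on $pa_1a_2a_3$ remains.

In \S\ref{defs} we set up a way of prescribing the component at $v_0$ near infinity. In \S\ref{fibration} we prove a general fibration theorem over $\Af^m$, which contains Theorem~A of \cite{CTH}. Its proof follows Harari's method \cite{Ha}. Brauer groups are computed in \S\ref{brauer}.

The main new argument is in \S\ref{purity}. A spectral gap at an auxiliary place gives an integral point, of height polynomial in $M$, which lies on the axis of a rotation group modulo $M$. We take for $M$ the square of the least common multiple of all integers up to about $N$. About $N$ rational rotations then keep the point integral, and only $O(N/\log N)$ of them can move it into $Z$ modulo some prime.

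The main theorems are stated and proved in \S\ref{main}. Two examples in \S\ref{examples} show their limits.

\section{Basic definitions and lemmas}\label{defs}

We write $F_v$, $\oo_v$, $\oo_T$, $\A_F$ and $\A_F^S$ for the completions of $F$, their rings of integers, the $T$-integers, the ad\`eles, and the ad\`eles off $S$. Absolute values are normalized so that the product formula holds. We fix a place $v_0$ and put $k=F_{v_0}$. The letter $T$ denotes a finite set of places containing $v_0$ and the archimedean places. For a variety $Y$ over a field $K$, we write $\Br(Y)/\Br(K)$ for the cokernel of $\Br(K)\to\Br(Y)$. Results of \cite{CTX2} are numbered as in the version of December 2011.

A subset of $Y(k)$ is {\it definable} if in each affine chart it is given by a first order formula in the language of rings, with parameters in $k$. Boolean combinations of definable sets, and their images under morphisms, are definable. A class in $\Br(Y)$, with $Y$ smooth, takes finitely many values on $Y(k)$. Its level sets are open. They are also definable, because on an affine chart each of them is the image of the $k$-points of a Severi--Brauer scheme.

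By quantifier elimination (Chevalley, Tarski, Macintyre; see \cite{PR} for $p$-adic fields), a definable subset of $k$ is a Boolean combination of conditions ``$g(t)=0$'' and ``$g(t)$ is an $e$-th power'', with $g\in k[t]$. An unbounded definable subset of $k$ therefore contains a set
\begin{equation}\label{tail}
\{t\in c\,k^{\times e}:\ |t|_{v_0}\ge R\},\qquad c\in k^\times .
\end{equation}
Moreover, in a definable family of subsets of $k$, unboundedness is a definable condition. For $k\ne\C$ this is because the relation $|x|\le|y|$ is definable, and for $k=\C$ because the dimension of fibres is constructible.

\begin{definition}
A definable set $L\subset k^m$ is {\it large} if there are arbitrarily large $t_1$ for which there are arbitrarily large $t_2$, \dots, for which there are arbitrarily large $t_m$ with $(t_1,\dots,t_m)\in L$. For $m=1$ this means unbounded. For $m=0$ it means nonempty.
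\end{definition}

By induction on $m$, if a finite union of definable sets is large then so is one of them, and a subset of a hypersurface is not large. If $L$ is large and $m\ge1$, the set of $t_1$ for which the slice $L_{t_1}\subset k^{m-1}$ is large is definable and unbounded.

\begin{lem}\label{line}
Let $L\subset k$ be definable and unbounded. For $v\in T\setminus\{v_0\}$ let $O_v\subset F_v$ be open and nonempty. There is a constant $A$ such that, for every integer $M\ge2$ and every $(\tau_v)\in\prod_{v\notin T}\oo_v$, some $a\in F\cap L$ satisfies
$$a\in O_v\ \ (v\in T\setminus\{v_0\}),\qquad a\in\tau_v+M\oo_v\ \ (v\notin T),\qquad |a|_{v_0}\le M^A.$$
\end{lem}

\begin{proof}
If the norm of an id\`ele $\alpha$ exceeds a constant depending on $F$, every translate of the box $\{y\in\A_F:|y_v|_v\le|\alpha_v|_v\}$ meets $F$ \cite[\S\S14--15]{Ca}. Take $\alpha_v$ fixed and small for $v\in T\setminus\{v_0\}$, take $\alpha_v=M$ for $v\notin T$, and take $|\alpha_{v_0}|_{v_0}$ of order $M^{[F:\Q]}$. It remains to note that, for $\rho\ge1$, a set \eqref{tail} contains a ball of radius $\rho$ within distance $O(\rho)$ of the origin.
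\end{proof}

\begin{definition}
Let $X$ be a smooth integral $F$-variety and let $f:X\to\Af^m_F$ have geometrically integral generic fibre. An {\it unobstructed pair} $(\Omega,W)$ on $X$ consists of an open definable set $\Omega\subset X(k)$ with $f(\Omega)$ large, and a nonempty open set $W\subset X(\A_F^{v_0})$, such that $\Omega\times W\subset X(\A_F)^{\Br}$.
\end{definition}

\begin{lem}\label{formal}
Let $(\Omega,W)$ be an unobstructed pair on $X$. Let $X'\subset X$ be a dense open set with $\Br(X')/\Br(F)$ finite. Then some unobstructed pair on $X'$ maps into $(\Omega,W)$.
\end{lem}

\begin{proof}
For $t\in k^m$ off a hypersurface, $X_t$ is smooth and $X'_t(k)$ is dense in $X_t(k)$. So $\Omega\cap X'(k)$ has large image. Partition this set into finitely many open definable sets on which every class of $\Br(X')$ is constant. One of them, say $\Omega'$, has large image.

Choose $P_{v_0}\in\Omega'$ and a finite subgroup of $\Br(X')$ which maps onto $\Br(X')/\Br(F)$. Apply Harari's formal lemma (\cite{Ha}, \cite[Th\'eor\`eme 1.4]{CT}), in the form used in the proof of \cite[Prop.~2.6]{CTX2}. It gives a point of $X'(\A_F)^{\Br}$ whose component at $v_0$ is $P_{v_0}$ and whose other components map into $W$. Take for $W'$ a small neighbourhood of these other components.
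\end{proof}

\section{The fibration method over affine space}\label{fibration}

Let $K$ be a field of characteristic zero. We call a $K$-variety $Y$ {\it admissible} if it is smooth and geometrically integral, $H^1(Y_{\bar K},\Q/\Z)=0$, and $\Br(Y_{\bar K})$ is finite. Then $\bar K[Y]^\times=\bar K^\times$ and $\Pic(Y_{\bar K})$ is free of finite rank, so that $\Br(Y)/\Br(K)$ is finite. Removing a closed subset of codimension at least two preserves admissibility.

We call a morphism $f:X\to\Af^m_K$ {\it admissible} if $X$ is smooth and integral, the generic fibre $X_\eta$ is admissible, and the fibres over points of codimension one are split. Here split means containing a nonempty geometrically integral open subscheme. Splitness implies that a class in $\Br(K(t))$ or $H^1(K(t),\Q/\Z)$ which becomes unramified on $X$ is unramified on $\Af^m_K$, hence constant. In particular
\begin{equation}\label{inject}
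\Br(X)/\Br(K)\hookrightarrow\Br(X_\eta)/\Br(K(t)).
\end{equation}

Part (ii) of the next lemma is a version of Harari's specialization theorem; compare \cite[\S2]{CTH} and \cite[\S4]{HW}.

\begin{lem}\label{special}
Let $f:X\to\Af^m_K$ have admissible generic fibre.

(i) The fibres over some dense open set are admissible.

(ii) Let $K=F$ and $m=1$. There are a dense open set $C\subset\Af^1_F$, a finite subgroup $B\subset\Br(f^{-1}(C))$ and a connected finite \'etale Galois cover $C'\to C$ with the following property. If $a\in C(F)$ has connected fibre in $C'$, then $B$ maps onto $\Br(X_a)/\Br(F)$.
\end{lem}

\begin{proof}
Put $\mu=\Q/\Z(1)$. Over a dense open set $C\subset \Af^m_K$, the morphism $f$ is the complement of a relative normal crossings divisor in a smooth proper family. The groups $H^i(X_{\bar y},\mu)$ then form local systems on $C$. The group $\mathcal H=H^2(X_{\bar\eta},\mu)$ is an extension of the finite group $\Br(X_{\bar\eta})$ by $\Pic(X_{\bar\eta})\otimes\Q/\Z$. After shrinking $C$, generators of $\Pic(X_{\bar\eta})$ extend over a finite \'etale cover of $C$. The cokernel $\Br(X_{\bar y})$ of $\Pic(X_{\bar y})\otimes\Q/\Z\to\mathcal H$ is therefore finite for all $y\in C$. This proves (i).

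The group $\pi_1(C)$ acts on $\mathcal H$ through a finite quotient $\Delta$, which defines $C'$. The group $\mathcal H^\Delta$ is the sum of a divisible subgroup and a finite subgroup $\Phi$. For $E=F$ and $E=F(t)$ one has $H^3(E,\mu)=H^3(E,\mathbf G_m)=0$ (\cite[p.~241]{Ha}, \cite[\S2]{CTH}). Hence, for $a$ as in (ii), the Hochschild--Serre spectral sequence gives isomorphisms
$$H^2(X_\eta,\mu)/H^2(F(t),\mu)\simeq\mathcal H^\Delta\simeq H^2(X_a,\mu)/H^2(F,\mu).$$
Lift generators of $\Phi$ to $H^2(f^{-1}(C),\mu)$, shrinking $C$ if necessary. Let $B$ be generated by their images in the Brauer group. The group $\Br(X_a)/\Br(F)$ is a finite quotient of $\mathcal H^\Delta$, so it is generated by $\Phi$.
\end{proof}

\begin{lem}\label{inherit}
Let $f:X\to\Af^m_K$ be admissible. Then the variety $X$ is admissible. If $m\ge1$, the morphism $g=t_1\circ f:X\to\Af^1_K$ is admissible, and so is $g^{-1}(a)\to\Af^{m-1}_K$ for almost all $a\in K$.
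\end{lem}

\begin{proof}
For the first assertion we may assume $K=\bar K$. Then $\Br(X)$ is finite by \eqref{inject}. A class in $H^1(X,\Q/\Z)$ vanishes on $X_{\bar\eta}$, so it comes from $K(t)$, and is therefore zero.

The first assertion, applied over $K(t_1)$, shows that the generic fibre of $g$ is admissible. The fibre of $g$ at a closed point $y$ is split, because the fibre of $f$ at the generic point of $y\times\Af^{m-1}$ is split.

There is an open set of $X$ whose fibres over all points of codimension at most one are geometrically integral. By constructibility, the fibres of $f$ are thus split off a closed set of codimension at least two. Almost every hyperplane $t_1=a$ meets this set in codimension at least two. Also $g^{-1}(a)$ is smooth and integral for almost all $a$. We conclude by Lemma \ref{special}~(i).
\end{proof}

\begin{prop}\label{reserve}
Let $g:X\to\Af^1_F$ be smooth, with geometrically integral fibres and admissible generic fibre. Let $\mathbf X\to\Af^1_{\oo_T}$ be a model. There are a finite set of places $\Sigma$, disjoint from $T$, and nonempty open sets $O_v\subset\oo_v$ for $v\in\Sigma$, with the following property.

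Let $a\in F$ lie in every $O_v$. Let $(P_v)\in X_a(\A_F)$ be orthogonal to $\Br(X)$, with $P_v\in\mathbf X(\oo_v)$ for $v\in\Sigma$. Then one can change the points $P_v$, $v\in\Sigma$, within $\mathbf X_a(\oo_v)$, so that $(P_v)$ becomes orthogonal to $\Br(X_a)$.
\end{prop}

\begin{proof}
Take $C$, $C'$ and $B$ from Lemma \ref{special}. For each conjugacy class of the group of $C'/C$, choose a new place $v\notin T$ and a residue class $O_v\subset\oo_v$, lying in the reduction of $C$, whose Frobenius is in that class. This is possible by the theorems of Chebotarev and Lang--Weil \cite{Ek1}. A subgroup which meets every conjugacy class is the whole group. So these conditions on $a$ ensure that $B$ maps onto $\Br(X_a)/\Br(F)$.

Let $y_1,\dots,y_r$ be the closed points outside $C$, and $D_1,\dots,D_r$ the fibres above them. Put $\hat B=\operatorname{Hom}(B,\Q/\Z)$. The residues of $B$ along $D_i$ define a homomorphism $\partial_i:\pi_1(D_i)\to\hat B$. Let $I_i$ be the image of the geometric fundamental group.

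For each $i$ choose a further place $v_i$, of sufficiently large norm, at which the polynomial defining $y_i$ has a root $\theta_i\in\oo_{v_i}$. Put $O_{v_i}=\{a:v_i(a-\theta_i)=1\}$. For such an $a$, a point of $\mathbf X_a(\oo_{v_i})$ meets the closure of $D_i$ transversally. Evaluation of $B$ at this point is the image under $\partial_i$ of the Frobenius at its reduction \cite[Cor.~2.4.3]{Ha}. By the Lang--Weil estimates, the Frobenius elements at the rational points of this reduction of $D_i$ fill out a coset of $I_i$. All these points lift, by smoothness. Thus the image of $\mathbf X_a(\oo_{v_i})\to\hat B$ is a full coset of $I_i$.

Let $\chi\in\hat B$ be given by $\chi(\beta)=\sum_v\inv_v\beta(P_v)$. Suppose that $\beta$ is killed by every $I_i$. Then its residue along $D_i$ comes from $H^1(F(y_i),\Q/\Z)$. By Faddeev's exact sequence there is $\gamma\in\Br(C)$ with $\beta-g^*\gamma\in\Br(X)$. The hypothesis on $(P_v)$ and the reciprocity law for $\gamma(a)$ give $\chi(\beta)=0$. By duality, $\chi\in\sum_i I_i$. We can therefore make $\chi$ zero by changing the points $P_{v_i}$.
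\end{proof}

\begin{thm}\label{slice}
Let $f:X\to\Af^m_F$ be admissible and let $(\Omega,W)$ be an unobstructed pair on $X$. Let $0\le j\le m$. For $a\in F^j$ let $X_a$ be given by $(t_1,\dots,t_j)=a$. Then, for a Zariski dense set of $a$, the morphism $X_a\to\Af^{m-j}_F$ is admissible and has an unobstructed pair which maps into $(\Omega,W)$.
\end{thm}

\begin{proof}
By induction it is enough to find infinitely many $a$ when $j=1$. By Lemma \ref{inherit}, $g=t_1\circ f$ is admissible. Remove closed subsets from finitely many fibres of $g$, so as to obtain an open set $X'$ on which $g$ is smooth with geometrically integral fibres. The variety $X'$ is admissible, by Lemma \ref{inherit} again. By Lemma \ref{formal} we may assume that $(\Omega,W)$ is a pair on $X'$. We may also assume
$$W=\prod_{v\in T\setminus\{v_0\}}W_v\times\prod_{v\notin T}\mathbf X'(\oo_v),$$
with $T$ so large that $\mathbf X'(\oo_v)\to\oo_v$ is onto for $v\notin T$ (Lang--Weil estimates and Hensel's lemma).

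Take $\Sigma$ and the sets $O_v$ from Proposition \ref{reserve}. Lemma \ref{line} gives infinitely many $a\in\oo_T$ which lie in $g(W_v)$ for $v\in T\setminus\{v_0\}$, lie in $O_v$ for $v\in\Sigma$, and make the slice $f(\Omega)_a$ large. For almost all of them, $X'_a=X_a$ and $X_a\to\Af^{m-1}_F$ is admissible.

The group $\Br(X_a)/\Br(F)$ is then finite. Hence $\Omega\cap X_a(k)$ contains an open definable set $\Omega_a$, with large image, on which every class of $\Br(X_a)$ is constant. Choose an adelic point of $X_a$ in $\Omega_a\times W$. By Proposition \ref{reserve} we may take it orthogonal to $\Br(X_a)$. A small neighbourhood of its components off $v_0$ forms an unobstructed pair with $\Omega_a$.
\end{proof}

\begin{cor}\label{fibcor}
Let $f:X\to\Af^m_F$ be admissible. Assume that the fibres over the $F$-points of a dense open set satisfy strong approximation with Brauer--Manin obstruction off $v_0$. For $P\in X(\A_F^{v_0})$ put
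$$\Omega(P)=\{Q\in X(k):(Q,P)\in X(\A_F)^{\Br}\}.$$
If $f(\Omega(P))$ is large, then $P$ lies in the closure of $X(F)$. If $m=1$ and $f(P)\notin F$, the converse holds.
\end{cor}

\begin{proof}
Since $\Br(X)/\Br(F)$ is finite, $\Omega(P)$ is open and definable, and does not change on a small neighbourhood $W$ of $P$. The first assertion follows from Theorem \ref{slice} with $j=m$. For the converse take $W$ relatively compact. On $X(F)\cap W$ the function $f$ takes infinitely many values, and these lie in $f(\Omega(P))$. They are unbounded at $v_0$, because $F$ is discrete and closed in $\A_F$.
\end{proof}

Under the hypotheses of \cite[Th\'eor\`eme A]{CTH}, one has $m=1$, the morphism $f$ is admissible, $f(X(k))$ is cofinite, and $\Omega(P)$ is either empty or all of $X(k)$.

\section{Brauer groups for the equation $q(t;x)=p(t)$}\label{brauer}

Let $K$ have characteristic zero and let $t=(t_1,\dots,t_m)$. Let $q=q(t;x_1,\dots,x_n)$ be a quadratic form in $n\ge3$ variables with coefficients in $K[t]$, and let $p\in K[t]$. Put $d=-p\det(q)$. We assume:

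\smallskip
(R) {\it $d\ne0$, and the form $q-pu^2$ in the variables $x_1,\dots,x_n,u$ has rank at least $3$ at every point of codimension one of $\Af^m_K$.}
\smallskip

Provided $d\neq 0$, this holds if $q$ is constant. It also holds if $q=\sum a_ix_i^2$ with $a_1,\dots,a_n,p$ pairwise coprime.

Let $X$ be the variety $q(t;x)=p(t)$ and let $f:X\to\Af^m_K$ be the projection. Let $\tilde X\to X$ be a desingularization which is an isomorphism over the smooth locus $X_\sm$. We call an open set $V\subset\tilde X$ {\it full} if $X_\sm\setminus V$ has codimension at least two in $X_\sm$. Examples are $\tilde X$, $X_\sm$, and the complement in either of a closed set of codimension at least two. By purity, $\Br(V)\subset\Br(X_\sm)$ for $V$ full.

We recall some facts on a smooth affine quadric $Y$, given by $q(x)=c$ over a field $E$ of characteristic zero (\cite[\S5]{CTX1}, \cite[\S4]{CTX2}). It is geometrically simply connected, and $\Br(Y_{\bar E})=0$. If $n\ge4$, then $\Pic(Y_{\bar E})=0$. If $n=3$, then $\Pic(Y_{\bar E})=\Z$, with Galois action given by the quadratic character of $-c\det(q)$. Thus $\Br(Y)/\Br(E)$ embeds in $H^1(E,\Pic(Y_{\bar E}))$. This last group is $\Z/2$ if $n=3$ and $-c\det(q)$ is not a square, in which case $\Pic(Y)=0$. Otherwise it is zero.

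By (R), the fibres of $f$ over points of codimension one are geometrically integral. Hence $V\to\Af^m_K$ is admissible for every full $V\subset X_\sm$.

\begin{prop}\label{br}
The group $\Br(X_\sm)/\Br(K)$ has order at most $2$. Suppose that $\xi\in\Br(X_\sm)$ is not constant. Then:

(i) $n=3$, and $d$ is the product of a square in $K[t]$ and a nonsquare $d_0\in K^\times$.

(ii) Let $E/K$ be an extension in which $d_0$ is not a square, and let $a\in E^m$ with $d(a)\ne0$. The restriction of $\xi$ to $X_a$ does not come from $\Br(E)$.
\end{prop}

\begin{proof}
By \eqref{inject}, the group has order at most $2$, and it is trivial unless $n=3$ and $d$ is not a square.

Suppose that $d$ has odd valuation $e$ at a point of codimension one. Extend scalars to the completion $\bar\kappa[[\pi]]$ of the strict henselization at this point. There $q$ is diagonalizable and all units are squares. By (R), the equation becomes
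$$xy+z^2=\pi^e\qquad\text{or}\qquad xy+\pi^ez^2=1.$$
The element $d$ is not a square in $\bar\kappa((\pi))$, so $\xi$ remains nonconstant over this field, whose Brauer group is zero. Hence $\xi=(x,\pi)$ over $\bar\kappa((\pi))$, by \cite[Prop.~4.1]{CTX2}. The residue of this class along the special fibre is $x$, which is not a square in the function field $\bar\kappa(x,z)$ of that fibre. But $\xi$ is unramified on the smooth locus of $f$. So all valuations of $d$ are even, which proves (i).

For (ii), lift $\xi$ to $H^2(X_\sm,\mu)$, where $\mu=\Q/\Z(1)$. Over the connected open set $d\ne0$, the lift defines a section of the local system $R^2f_*\mu$. This section is nonzero at the generic point by \eqref{inject}, hence nonzero at $a$. Since $\Pic(X_a)=0$, we have $H^2(X_a,\mu)=\Br(X_a)$, and (ii) follows.
\end{proof}

\begin{lem}\label{values}
Let $K=F$ and let $\xi\in\Br(X_\sm)$ be nonconstant. Let $v$ be a place with $X_\sm(F_v)\neq\emptyset$. Then $\xi$ takes at most two values on $X_\sm(F_v)$.

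(i) If $d_0\in F_v^{\times2}$, it takes only one.

(ii) If $d_0\notin F_v^{\times2}$, it takes two values on every nonempty $X_a(F_v)$ with $d(a)\ne0$, unless $v$ is real and $q(a;x)$ is definite.

(iii) Suppose that $v$ is real and that $q$ is constant and definite at $v$. Write $p=cr^2$ with $c\in F^\times$ and $r\in F[t]$. Two points with $r\ne0$ give the same value of $\xi$ if and only if $r$ has the same sign at both.
\end{lem}

\begin{proof}
The class $2\xi$ is constant, so there are at most two values. Part (i) is Proposition \ref{br}~(i) over $F_v$. Part (ii) follows from Proposition \ref{br}~(ii) and \cite[Lemma 4.4]{CTX2}. That lemma says that a nonconstant class on a soluble affine quadric surface over $F_v$ takes a single value only when $v$ is real and the form is definite.

In (iii), $c$ has the sign of $q$, so $d_0<0$ and $\xi$ remains nonconstant over $\R$. Over $\R$ the equation may be written $x^2+y^2+z^2=r^2$. The class $(r+x,-1)=(r-x,-1)$ is unramified off $x=r=0$, hence on $X_\sm$. It is nonconstant by \cite[Prop.~4.1]{CTX2}, so it differs from $\xi$ by a constant. Finally, $r\pm x$ has the sign of $r$ wherever it is nonzero.
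\end{proof}

If $V$ is full, the local points of $V\cap X_\sm$ are dense in those of $V$ and in those of $X_\sm$. So when $\xi\in\Br(V)$ the lemma also applies to $V$, with $a$ taken off a hypersurface in (ii).

\section{Arithmetic purity for the equation $q(x,y,z)=p(t)$}\label{purity}

In this section $q$ is a nondegenerate ternary form over $F$ and $G={\rm Spin}(q)$. We first record two facts on $G$. The first comes from \cite{CTX1}.

\begin{lem}\label{orbit}
Let $Y$ be the quadric $q=c$, with $c\in F^\times$. The $G(\A_F)$-orbit of any point of $Y(\A_F)^{\Br}$ contains a rational point.
\end{lem}

\begin{proof}
By the Hasse--Minkowski theorem, $Y(F)\neq\emptyset$. Choose a place $u$ at which $q$ is isotropic and $-c\det(q)$ is a square. The stabilizers over $F_u$ are split tori, so $G(F_u)$ is transitive on $Y(F_u)$. The orbits of $G(\A_F^u)$ in $Y(\A_F^u)$ are open, because the stabilizers are connected. Finally, $Y$ satisfies strong approximation with Brauer--Manin obstruction off $u$ \cite[Prop.~4.5]{CTX2}.
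\end{proof}

Let $w$ be a place at which $q$ is isotropic, and identify $G(F_w)$ with ${\rm SL}_2(F_w)$. Let $\Gamma$ be an open subgroup of the standard maximal compact subgroup. Let $\sigma={\rm diag}(\pi,\pi^{-1})$, with $0<|\pi|_w<1$. Give $G(F)\backslash G(\A_F)$ its invariant probability measure. There are constants $c_0>0$ and $\rho<1$ such that
\begin{equation}\label{decay}
\Bigl|\int\varphi(g)\psi(g\sigma^j)\,dg-\int\varphi\int\psi\Bigr|\le c_0\,\rho^{\,j}\,\|\varphi\|_2\|\psi\|_2
\end{equation}
for all $j\ge0$ and all real, right $\Gamma$-invariant $L^2$ functions $\varphi,\psi$. This is property $(\tau)$ \cite[Th\'eor\`eme 3.1]{Cl}, combined with the bounds for matrix coefficients in \cite{CHH}; see \cite[\S4]{EMMV}. For our group it rests on the work of Jacquet--Langlands and Gelbart--Jacquet.

Let $T'$ be a finite set of places which contains $w$ and the archimedean and dyadic places, and off which $q$ is unimodular. For an integer $M\ge 1$, let $G(M)$ be the subgroup of $\prod_{v\notin T'}G(\oo_v)$ which acts trivially on every $(\oo_v/M)^3$.

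\begin{lem}\label{mixing}
Let $\mathcal K\subset G(\A_F)$ be compact. Let $E\subset\prod_{v\in T'}G(F_v)$ be nonempty, open and relatively compact, with $E\Gamma=E$. There is a constant $A_1$ such that, for all $M\ge2$, $j\ge A_1\log M$ and $g\in G(F)\mathcal K$, the coset $G(F)g$ meets $(E\sigma^{-j}E^{-1})\times G(M)$.
\end{lem}

\begin{proof}
We may assume $g\in\mathcal K$. Put $E_M=E\times G(M)$. The index of $G(M)$ in $G(1)$ is at most $M^{9[F:\Q]}$. The sets $gE_M$ and $E_M$ lie in a fixed compact set, on which the projection to $G(F)\backslash G(\A_F)$ has fibres of bounded cardinality. Their images therefore have measure $\gg M^{-9[F:\Q]}$. Let $\varphi$ and $\psi$ be the characteristic functions of these images. For suitable $A_1$, the first integral in \eqref{decay} is positive. Thus $\gamma ge_1\sigma^j=e_2$ for some $\gamma\in G(F)$ and $e_1,e_2\in E_M$.
\end{proof}

We consider two cases together.

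\smallskip
{\it Case I.} $U$ is the surface $q(x,y,z)=c$, with $c\in F^\times$, and $q$ is isotropic over $k$. Here $m=0$. We put $p=c$, and the variable $t$ is to be ignored.

{\it Case II.} $U$ is the threefold $q(x,y,z)=p(t)$, $(x,y,z)\ne(0,0,0)$. The polynomial $p\in F[t]$ is nonconstant, with leading coefficient $c$, and $q$ is anisotropic over $k$. Here $m=1$.

\begin{prop}\label{core}
In either case, let $Z\subset U$ be closed of codimension at least two, and let $(\Omega,W)$ be an unobstructed pair on $V=U\setminus Z$. Then $W$ contains a point of $V(F)$.
\end{prop}

Case I is not new (see \cite{CH} and \cite[\S1]{CHZ}), but it costs only a few lines to include. In Case II we bring $t$ close to a root of $p$ at an auxiliary place. Xu \cite{Xu} does the same, following an idea of Kneser. Here we must also bound the height and keep the point off $Z$ at that place. Moving a point along a torus to avoid bad primes is an idea of \cite{CH}, where it is combined with the affine sieve. Counting the large prime factors of a polynomial which vanishes on $Z$ goes back to Ekedahl \cite{Ek2}.

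\begin{proof}
{\it Step 1: choice of an axis and of models.}
If $p/c$ is a square, then $q$ represents $c$ over every $F_v$, hence over $F$, and the rational points of the quadric $q=c$ are Zariski dense. Since $\dim Z\le1$, we can choose $e\in F^3$ such that:
\begin{itemize}
\item $q(e)\ne0$, and $q(e)=c$ if $p/c$ is a square;
\item the direction of $e$ is not in the closure of the image of $Z$ in $\mathbf P^2$;
\item the linear form $\langle\,\cdot\,,e\rangle$ attached to $q$ is nonconstant on each irreducible curve of $Z_{\bar F}$ on which $t$ is constant.
\end{itemize}
Choose coordinates with $e=(0,0,1)$ and
$$q=b(x^2-\delta y^2)+b'z^2,\qquad\delta\in\oo_F.$$
The {\it axis} $x=y=0$ in $U$ is given by $b'z^2=p(t)$, $z\ne0$. It does not meet $Z$. It has a geometrically integral component, by the first condition on $e$. The map $(z,t)$ has finite fibres on $Z$. Choose a nonzero polynomial $h(z,t)$ which vanishes on $Z$. It does not vanish identically on $U$.

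Take $T\neq\{v_0\}$ such that $2bb'c\delta$ is a unit in $\oo_T$ and $q$, $p$, $h$ have coefficients in $\oo_T$. Let $\mathbf U$ be the $\oo_T$-scheme given by the equation of $U$, with the locus $x=y=z=0$ removed. Let $\mathbf Z$ be the closure of $Z$ in $\mathbf U$, and put $\mathbf V=\mathbf U\setminus\mathbf Z$. After enlarging $T$ and shrinking $W$, we may assume:
\begin{itemize}
\item[(a)] $W=\prod_{v\ne v_0}W_v$, with $W_v=\mathbf V(\oo_v)$ for $v\notin T$. For $v\in T\setminus\{v_0\}$, the function $p\,h$ does not vanish on $W_v$.
\item[(b)] $\mathbf Z$ does not meet $x=y=0$. The function $h$ vanishes on $\mathbf Z$. The geometric fibres of $(z,t)$ on $\mathbf Z$ have at most $\nu$ points, for some $\nu$.
\item[(c)] For each $v\notin T$ there is a point $Q_v\in\mathbf V(\oo_v)$ with $x=y=0$.
\item[(d)] In Case II, $t:\mathbf V(\oo_v)\to\oo_v$ is onto for $v\notin T$.
\end{itemize}
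Conditions (c) and (d) come from the Lang--Weil estimates. For (d), note that $V\to\Af^1_F$ is smooth with geometrically integral fibres.

\medskip
{\it Step 2: a point of polynomial height near the axis.} We prove the following claim.

\smallskip
{\it There are a finite set $T'\supset T$, compact sets $K_v\subset W_v$ for $v\in T'\setminus\{v_0\}$, and a constant $A$, with the following property. For every integer $M\ge2$ there is $P\in\mathbf U(\oo_{T'})$ which lies in each $K_v$, is congruent to $Q_v$ modulo $M\oo_v$ for all $v\notin T'$, and has coordinates at most $M^A$ at $v_0$.}
\smallskip

For $v\in T\setminus\{v_0\}$ choose a compact set $K_v\subset W_v$, a nonempty open set $W'_v$, and a relatively compact open neighbourhood $E_v$ of $1$ in $G(F_v)$, such that $E_vE_v^{-1}W'_v\subset K_v$.

In Case I take $T'=T$ and $w=v_0$. Choose any $\Gamma$ as above, and a nonempty, relatively compact open set $E_{w}=E_w\Gamma$. Fix an adelic point $(P_v)$ with $P_{v_0}\in\Omega$, with $P_v\in W'_v$ for $v\in T\setminus\{v_0\}$, and with $P_v=Q_v$ for $v\notin T$. It is orthogonal to $\Br(U)$. By Lemma \ref{orbit}, $R=g\cdot(P_v)$ is rational for some $g\in G(\A_F)$. Lemma \ref{mixing}, with $E=\prod E_v$, gives $\gamma\in G(F)$ with $\gamma g\in(E\sigma^{-j}E^{-1})\times G(M)$ and $j=O(\log M)$. The point $P=\gamma R$ has the required properties.

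In Case II, take $\Sigma$ and the sets $O_v$ from Proposition \ref{reserve}, applied to $\mathbf V$. Choose a place $w\notin T\cup\Sigma$ at which $p$ has a root $\theta\in\oo_w$. Put $T'=T\cup\Sigma\cup\{w\}$, and put $K_v=\mathbf V(\oo_v)$ for $v\in T'\setminus T$. For $v\in\Sigma$ let $E_v$ be the kernel of reduction on $G(\oo_v)$. It preserves $K_v$.

By (d) there is a point $(e_0,\theta)\in\mathbf V(\oo_w)$. The vector $e_0$ is nonzero and isotropic. Identify $F_w^3$ with $\mathfrak{sl}_2(F_w)$ so that $G(F_w)={\rm SL}_2(F_w)$ acts by conjugation, $q=-\kappa\det$ with $\kappa\in F_w^\times$, and $e_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $\pi$ be a uniformizer at $w$ and put
$$D=e_0+\pi^s\mathfrak{sl}_2(\oo_w).$$
Here $s\ge1$ is so large that every point of $U(F_w)$ in $D\times(\theta+\pi^s\oo_w)$ lies in $K_w$. Let $E_w=\Gamma$ be the principal congruence subgroup of level $\pi^s$. Then $\Gamma D=D$ and $\sigma^{-j}(\pi^{2j}D)\subset D$, so that
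\begin{equation}\label{contract}
\Gamma\sigma^{-j}\Gamma\cdot(\pi^{2j}D)\subset D\qquad(j\ge0).
\end{equation}

The form $q$ is anisotropic over $F$, so $G(\A_F)=G(F)\mathcal K$ for some compact $\mathcal K$. Take $A_1$ from Lemma \ref{mixing}, with $E=\prod E_v$ and any relatively compact open $E_{v_0}\neq\emptyset$. Let $\ell$ be the residue characteristic of $w$, and choose $s'\ge s$ with $\kappa^{-1}\ell^{s'}\in\pi^s\oo_w$. None of these choices depends on $M$.

Now let $M$ be given, and put $j=\lceil A_1\log M\rceil$. Apply Lemma \ref{line} to the set $T\cup\Sigma$ and the modulus $M\ell^{4j+s'}=M^{O(1)}$. We obtain $a\in F\cap t(\Omega)$ with $|a|_{v_0}\le M^{O(1)}$ and
$$a\in t(W'_v)\ \ (v\in T\setminus\{v_0\}),\qquad a\in O_v\ \ (v\in\Sigma),$$
$$a\in\theta+\ell^{4j+s'}\oo_w,\qquad a\in t(Q_v)+M\oo_v\ \ (v\notin T').$$
By (a), $p(a)\ne0$. Choose points $P_v$ above $a$ as follows. Take $P_{v_0}\in\Omega$, take $P_v\in W'_v$ for $v\in T\setminus\{v_0\}$, and take $P_v\in K_v$ for $v\in\Sigma$. For $v\notin T'$ take $P_v\in\mathbf V(\oo_v)$ congruent to $Q_v$ modulo $M$, which is possible by (d) and smoothness. At $w$ take the vector
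$$u=\begin{pmatrix}0&1\\ \kappa^{-1}p(a)&0\end{pmatrix}.$$
Its lower left entry is divisible by $\pi^{4j+s}$. Hence $u\in D$ and $\sigma^j\cdot u\in\pi^{2j}D$.

The point $(P_v)$ lies in $\Omega\times W$, so it is orthogonal to $\Br(V)$. By Proposition \ref{reserve}, we may change $P_v$ within $K_v$, for $v\in\Sigma$, so that it becomes orthogonal to $\Br(V_a)$, hence to $\Br(U_a)$. By Lemma \ref{orbit}, $R=g\cdot(P_v)$ is rational for some $g\in G(\A_F)$. Lemma \ref{mixing}, applied to $g\sigma^{-j}$, gives $\gamma\in G(F)$ with
$$\gamma g\sigma^{-j}\in(E\sigma^{-j}E^{-1})\times G(M).$$
Put $P=\gamma R=(\gamma g\sigma^{-j})\,\sigma^j\cdot(P_v)$. At $w$ this point lies in $K_w$, by \eqref{contract}. At the other places $v\ne v_0$ it satisfies the conditions of the claim, by the choice of $E_v$ and $G(M)$. At $v_0$ the form $q$ is anisotropic, so the bound on $a$ bounds all the coordinates. This proves the claim.

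\medskip
{\it Step 3: rotation about the axis.}
For $\lambda\in F$ with $\delta\lambda^2\ne1$, let $\omega_\lambda$ be the automorphism of $U$ which fixes $z$ and $t$ and acts by
$$x+y\sqrt\delta\ \longmapsto\ \frac{1+\lambda\sqrt\delta}{1-\lambda\sqrt\delta}\,(x+y\sqrt\delta).$$
The computation takes place in the quadratic \'etale algebra obtained by adjoining $\sqrt\delta$. There is an open neighbourhood $\mathcal N$ of $0$ in $\prod_{v\in T'\setminus\{v_0\}}F_v$ such that, for $\lambda\in F\cap\mathcal N$, the map $\omega_\lambda$ is defined and sends each $K_v$ into $W_v$.

Let $N$ be a large integer. Let $\Lambda$ be the set of $\lambda\in F\cap\mathcal N$ whose height $\prod_v\max(1,|\lambda|_v)$ is at most $N^{1/2}$. We have
\begin{equation}\label{many}
\#\Lambda\gg N.
\end{equation}
Indeed, by Schanuel's theorem \cite{Sch}, $\mathbf P^1(F)$ has $\gg H^2$ points of height at most $H$. By weak approximation and compactness, finitely many translates of $\mathcal N$ under ${\rm PGL}_2(F)$ cover $\prod_{v\in T'\setminus\{v_0\}}\mathbf P^1(F_v)$. These translations change heights by bounded factors, and \eqref{many} follows.

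The class group is finite, so we can write each $\lambda\in\Lambda$ as $\alpha/\beta$, with $\alpha,\beta\in\oo_F$ and $\prod_{v\mid\infty}\max(|\alpha|_v,|\beta|_v)\ll N^{1/2}$. For distinct $\lambda,\lambda'\in\Lambda$, the algebraic integers
\begin{equation}\label{small}
\beta^2-\delta\alpha^2\qquad\text{and}\qquad\alpha\beta'-\alpha'\beta
\end{equation}
are nonzero. Their norms are at most $c_1N$ in absolute value, for a fixed integer $c_1\ge1$. They therefore divide
$$M={\rm lcm}(1,2,\dots,c_1N).$$
By Chebyshev's estimate, $\log M\ll N$. Let $P=(x,y,z,t)$ be the point given by Step 2 for the modulus $M^2$. Call a place $v\ne v_0$ {\it bad} for $\lambda\in\Lambda$ if $\omega_\lambda P\notin W_v$. We shall find $\lambda$ with no bad place.

No place of $T'$ is bad, by the choice of $\mathcal N$.

Let $v\notin T'$ divide $M$. Then $x,y\in M^2\oo_v$, and the denominator $\beta^2-\delta\alpha^2$ of $\omega_\lambda$ divides $M$. So $\omega_\lambda P$ is integral at $v$ and has the same reduction as $Q_v$. Thus $v$ is not bad.

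Let $v\notin T'$ not divide $M$. Its norm exceeds $N$. The numbers \eqref{small} are units at $v$, so $\omega_\lambda P\in\mathbf U(\oo_v)$. The place $v$ is bad for $\lambda$ exactly when this point reduces into $\mathbf Z$. If this happens for some $\lambda$, then (b) shows that $v$ divides $h(z,t)$ and that $(x,y)\not\equiv(0,0)$ modulo $v$. The difference of the multipliers of $\omega_\lambda$ and $\omega_{\lambda'}$ is
$$\frac{2(\alpha\beta'-\alpha'\beta)\sqrt\delta}{(\beta-\alpha\sqrt\delta)(\beta'-\alpha'\sqrt\delta)},$$
which is a unit of $\oo_v[\sqrt\delta]$. The points $\omega_\lambda P$, $\lambda\in\Lambda$, therefore have distinct reductions. They all lie in one fibre of $(z,t)$. By (b), $v$ is bad for at most $\nu$ values of $\lambda$.

Finally, $h(z,t)$ lies in $\oo_{T'}$, and is nonzero by (a). By Step 2, $\prod_{v\in T'}|h(z,t)|_v\le M^{O(1)}=e^{O(N)}$. By the product formula, it is divisible by only $O(N/\log N)$ places $v\notin T'$ of norm greater than $N$. So only $O(N/\log N)$ elements of $\Lambda$ have a bad place. For $N$ large, \eqref{many} gives $\lambda$ with $\omega_\lambda P\in W$.
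\end{proof}

\section{Arithmetic of the equation $q(t;x)=p(t)$}\label{main}

We return to the notation of \S\ref{brauer}, with $K=F$ and $m\ge1$. Thus $n\ge 3$ and condition (R) holds.

\begin{prop}\label{master}
Let $V\subset\tilde X$ be full and let $(\Omega,W)$ be an unobstructed pair on $V$. Assume one of the following:

(a) $q(t;x)$ is isotropic over $k$ for all $t\in f(\Omega)$;

(b) $q$ is constant and $p$ involves $t_m$.

\noindent Then $W$ contains a point of $V(F)$.
\end{prop}

\begin{proof}
By Lemma \ref{formal} we may assume $V\subset X_\sm$, and in case (b) also that $x\ne0$ on $V$. Then $V\to\Af^m_F$ is admissible.

(a) Theorem \ref{slice} gives $a\in F^m$ and an unobstructed pair $(\Omega_a,W_a)$ on $V_a$ mapping into $(\Omega,W)$. We may assume that $d(a)\ne0$ and that $X_a\setminus V_a$ has codimension at least two in $X_a$. The form $q(a;x)$ is isotropic over $k$. If $n=3$, we conclude by Case I of Proposition \ref{core}.

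If $n\ge4$, use weak approximation to write $q(a;x)=q_0(x')+q_1(x'')$, with $q_0$ ternary and isotropic over $k$. Then $V_a$ is full in the variety $q_0(x')=p(a)-q_1(x'')$, which we view over $\Af^{n-3}_F$. Its Brauer group is constant, and the image of $V_a(k)$ contains the complement of a hypersurface. So $(V_a(k),W_a)$ is an unobstructed pair, and the case $n=3$ applies.

(b) By (a) we may assume that $q$ is anisotropic over $k$. If $n=3$, apply Theorem \ref{slice} with $j=m-1$. Choose $a$ such that $p(a,t_m)$ is nonconstant and $X_a\setminus V_a$ has codimension at least two in $X_a$. We conclude by Case II of Proposition \ref{core}.

Let $n\ge4$. Since $k^\times/k^{\times2}$ is finite, there is a square class $\epsilon$, represented by $q$, such that $L=\{t:p(t)\in\epsilon\}$ is large. By weak approximation, write $q=q_0(x')+q_1(x'')$, where $q_0$ is ternary and represents $\epsilon$ over $k$. View the equation as
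$$q_0(x')=p(t)-q_1(x''),$$
with the parameters in the order $t_1,\dots,t_{m-1},x'',t_m$. Fix $x''$, and fix $(t_1,\dots,t_{m-1})$ off a suitable hypersurface. Then $|p(t)|\to\infty$ as $|t_m|\to\infty$. So $p(t)-q_1(x'')\in\epsilon$ whenever $t\in L$ and $|t_m|$ is large enough. The image of $V(k)$ in the new parameter space is therefore large. Since $\Br(V)$ is constant, $(V(k),W)$ is an unobstructed pair for the new projection, and the case $n=3$ applies.
\end{proof}

\begin{thm}\label{mainB}
Let $X$ be the variety $q(t;x_1,\dots,x_n)=p(t)$ over a number field $F$, where $t=(t_1,\dots,t_m)$, $n\ge3$, and {\rm (R)} holds. Let $V\subset\tilde X$ be a full open set and let $v_0$ be a place. Assume one of the following.

(a) The set of $t\in F_{v_0}^m$ for which $q(t;x)$ is isotropic is large.

(b) The form $q$ is constant, $p$ is not constant, and the image of $X(F_{v_0})$ in $F_{v_0}^m$ is large. If $v_0$ is real, $q$ is definite at $v_0$ and $\Br(V)/\Br(F)\ne0$, assume also that $\tilde X\setminus V$ has codimension at least two.

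\noindent Then $V$ satisfies strong approximation with Brauer--Manin obstruction off any finite set of places containing $v_0$. If $n\ge4$, or if $p\det(q)$ is not a constant times a square, it satisfies strong approximation off any such set.
\end{thm}

\begin{proof}
It is enough to work off $v_0$. In case (b), move to the front the variables which come after the last one occurring in $p$. This preserves largeness, so we may assume that $p$ involves $t_m$.

Let $L$ be the large set in the hypothesis, with the locus $d=0$ removed. It is open. By Proposition \ref{br}, $\Br(V)/\Br(F)$ is generated by one class $\xi$, and we take $\xi=0$ if the group is trivial. Let $(P_v)\in V(\A_F)^{\Br}$, and put
\begin{equation}\label{Omega}
\Omega=\{Q\in V(k):\ f(Q)\in L,\ \xi(Q)=\xi(P_{v_0})\}.
\end{equation}
If $f(\Omega)$ is large, then $\Omega$ and any small neighbourhood of $(P_v)_{v\ne v_0}$ form an unobstructed pair, and Proposition \ref{master} applies.

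By Lemma \ref{values}~(i) and (ii), $f(\Omega)$ contains $L$ minus a hypersurface, except possibly in case (b) with $\xi\ne0$, $k=\R$ and $q$ definite. In that situation $\xi\in\Br(\tilde X)$ by purity, and over $\R$ the equation is $x^2+y^2+z^2=r(t)^2$. Let $s\mapsto t(s)$ be a real line on which $r$ is not identically zero. By properness, the morphism $s\mapsto(r(t(s)),0,0,t(s))$ lifts to $\Af^1_\R\to\tilde X_\R$. The class $\xi$ is constant on the real points of this curve. By Lemma \ref{values}~(iii), $r$ does not change sign on the line. Hence $r$ does not change sign on $\R^m$, and $\xi$ is constant on $V(k)$. So $f(\Omega)$ is large here too.

The last assertion follows from Proposition \ref{br}~(i).
\end{proof}

\begin{rem}
Hypothesis (a) always holds if $v_0$ is complex. Let $q=\sum a_i(t)x_i^2$. Suppose that the leading homogeneous parts of the $a_i$ take, at some $\tau\in k^m$, nonzero values which are the coefficients of an isotropic form. Then (a) holds after a linear change of the parameters. Indeed, we may take $\tau\in F^m$ as the last basis vector, and let $t_m$ tend to infinity through squares. Likewise, the largeness condition in (b) can be arranged if $q$ represents over $k$ a nonzero value of the leading part of $p$.
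\end{rem}

For one parameter and a constant form we obtain a complete answer.

\begin{thm}\label{mainA}
Let $q$ be a nondegenerate quadratic form in $n\ge3$ variables over a number field $F$, and let $p\in F[t]$ be a nonconstant polynomial in one variable. Let $X$ be the variety $q(x)=p(t)$. Let $V\subset\tilde X$ be a full open set with $V(\A_F)\ne\emptyset$, and let $S$ be any finite set of places. Then $V$ satisfies strong approximation with Brauer--Manin obstruction off $S$ if and only if $\prod_{v\in S}X(F_v)$ is not compact and we are not in the following case.

\smallskip
{\rm (E)} One has $n=3$, $\Br(V)/\Br(F)\ne0$, and $p=cr^2$ with $c\in F^\times$ and $r\in F[t]$ of even degree. The set $S$ consists of one real place, at which $q$ is definite and $r$ changes sign.
\smallskip

\noindent Case {\rm (E)} does not occur if $\tilde X\setminus V$ has codimension at least two.
\end{thm}

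\begin{proof}
The last assertion was shown in the proof of Theorem \ref{mainB}. Let $\xi$ be as in that proof.

{\it The conditions are sufficient.} Choose $v_0\in S$ with $X(F_{v_0})$ not compact. The image of $X(F_{v_0})$ in $F_{v_0}$ is unbounded: the projection is onto if $q$ is isotropic, and proper otherwise. So Theorem \ref{mainB} applies unless $\xi\ne0$, $v_0$ is real and $q$ is definite there.

In this remaining situation $n=3$ and $p=cr^2$. The form $q$ represents $c$ over every $F_v$, so no $X(F_v)$ is compact, and any place of $S$ may serve as $v_0$. We may therefore assume that all places of $S$ are real and that $q$ is definite at each of them.

Let $(P_v)\in V(\A_F)^{\Br}$. It is enough to choose $v_0$, and to change the components in $S$ while staying in the Brauer--Manin set, so that the set \eqref{Omega} has unbounded image. By Lemma \ref{values}~(iii), no change is needed if $r$ has odd degree, or if $r$ does not change sign at some $v_0\in S$. Otherwise, since (E) is excluded, $S$ contains two places $v_0$ and $v_1$, and $\xi$ takes two values at each. Replace $P_{v_0}$ by a point whose coordinate $t$ lies beyond all the real roots of $r$. Then change $P_{v_1}$, if necessary, to restore orthogonality to $\xi$.

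{\it The conditions are necessary.} The set $V(F)$ is Zariski dense, by \cite[Prop.~3.4 and 6.5]{CTX2}. We shall find a nonempty open set $W\subset V(\A_F^S)$, contained in the projection of $V(\A_F)^{\Br}$, whose rational points have bounded coordinates at all places of $S$. This is enough. Indeed, we may shrink $W$ to be relatively compact. The images of its rational points in $F^{n+1}$ then lie in a compact subset of $\A_F^{n+1}$, so they are finite in number. Hence the rational points are not dense in $W$.

If $\prod_{v\in S}X(F_v)$ is compact, take for $W$ the whole projection. It is open because $\Br(V)/\Br(F)$ is finite.

In case (E), let $S=\{v_0\}$. Choose $Q\in V(k)$ at which the sign of $r$ is opposite to its sign at infinity. Let $W$ be the open set of $P\in V(\A_F^{v_0})$ with $(Q,P)\in V(\A_F)^{\Br}$. It is nonempty, because $\xi$ takes two values at any finite place where $d_0$ is not a square (Lemma \ref{values}~(ii)). By reciprocity, a rational point in $W$ gives the same value of $\xi$ at $v_0$ as $Q$ does. By Lemma \ref{values}~(iii), its coordinate $t$ lies between the extreme real roots of $r$. Since $q$ is definite, all its coordinates are bounded.
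\end{proof}

\section{Two examples}\label{examples}

The first example is an instance of (E). It shows that Xu's theorem on $\tilde X$ does not carry over to the smooth locus.

\begin{prop}
Let $r(t)=(4t-1)(4t-3)$ and let $X$ be the $\Q$-variety $x^2+y^2+z^2=r(t)^2$. There is a point of $X_\sm(\A_\Q)^{\Br}$ which is integral at every prime, with $(x,y,z)$ primitive and with $x\equiv3\pmod8$ in $\Z_2$. There is no solution in $\Z$ with these properties.
\end{prop}

\begin{proof}
Take $(x,y,z,t)=(3,0,0,0)$ over $\Z_2$, and $(1,0,0,1/2)$ at the odd primes. Since $r$ changes sign on $\R$, Lemma \ref{values}~(iii) lets us choose the real component so as to obtain a point of the Brauer--Manin set.

For $t\in\Z$ one has $r(t)>0$ and $r(t)\equiv3\pmod8$. In an integral solution with $x\equiv3\pmod 8$, the number $r+x$ is thus positive and congruent to $6$ modulo $8$. Some prime $\ell\equiv3\pmod4$ divides it to an odd power. From $(r+x)(r-x)=y^2+z^2$ it follows that $\ell$ divides $y$, $z$ and $r-x$, hence also $x$.
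\end{proof}

The second example shows that noncompactness is no longer sufficient when the form varies. So ``isotropic'' cannot be weakened to ``represents $p(t)$'' in Theorem \ref{mainB}~(a).

\begin{prop}
Let $X$ be the smooth $\Q$-variety $(t^2+1)x^2+y^2+z^2=t$. It satisfies {\rm (R)}, its Brauer group is constant, and $X(\R)$ has unbounded image in the $t$-line. Strong approximation off $\infty$ fails for $X$.
\end{prop}

\begin{proof}
The Brauer group is constant by Proposition \ref{br}. Since $t^2+1>t$, every integral solution has $x=0$. On the other hand, the origin is an integral point, and $x$ does not vanish identically on any $\ell$-adic neighbourhood of it.
\end{proof}

\begin{rem}
We prove nothing for $n=2$, or for families with nonsplit fibres in codimension one. Both lead to questions of Schinzel type. For instance, an integral solution of $z^2-a=P(t)xy$ requires a value $P(t)$ with no odd prime factor inert in $\Q(\sqrt a)$.
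\end{rem}

\end{document}
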